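\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\E{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\m{\mathfrak{m}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Distances in maps on arbitrary surfaces]{Distances in maps on arbitrary surfaces\\ and block Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the distance-dependent two-point function of maps with arbitrary face weights on an arbitrary closed surface, orientable or not. We first show that the two-point function of maps of unfixed genus is an observable of the one-matrix model: it is read off the average log-determinant of a block Hankel matrix, at first order in the size of the blocks. On a given surface, this yields a finite sum of products of one Christoffel--Darboux kernel, indexed by maps with two vertices. For bounded face degrees, we prove that the result is a rational function of the distance and of the exponentials which enter the planar soliton solution. The exact solvability discovered by Bouttier, Di Francesco and Guitter on the sphere therefore holds on every surface. As an application, the scaling two-point function of bipartite quadrangulations is elementary on every non-orientable surface. For the projective plane we give the discrete two-point function, its scaling limit and all moments of the limiting distance.
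\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}

The \emph{two-point function} of a family of maps counts its maps with two marked vertices at a prescribed distance. For planar quadrangulations with a weight $g$ per face, it is governed by the first of the two systems
\begin{equation}\label{eq:two}
R_i=1+gR_i(R_{i-1}+R_i+R_{i+1}),\qquad r_i=i+g\,r_i(r_{i-1}+r_i+r_{i+1}),
\end{equation}
where $i\geq1$ and $R_0=r_0=0$. The second system comes from the orthogonal polynomials of the one-matrix model, and $r_1$ counts rooted orientable quadrangulations of unfixed genus. Fusy and Guitter \cite{FG} explained the resemblance by showing that both systems count the same blossoming trees, closed into maps in different ways. Still, each system holds half of the information that one would like to have. The first knows about distances but only on the sphere, and the second knows about all genera but not about distances.

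The first system has a closed solution \cite{BDG03}:
\begin{equation}\label{eq:RX}
R_i=R\,\frac{(1-X^i)(1-X^{i+3})}{(1-X^{i+1})(1-X^{i+2})},\qquad R=1+3gR^2,\quad X+\frac1X+1=\frac1{gR^2}.
\end{equation}
More generally \cite{BDG03,BG12}, for planar maps with arbitrary weights on faces of degree at most $p+2$, there are algebraic functions $R,\xi_1,\dots,\xi_p$ of the weights such that
\begin{equation}\label{eq:tau}
R_i=R\,\frac{\tau_{i+1}\tau_{i-1}}{\tau_i^2},\qquad \tau_i:=\det_{1\leq j,l\leq p}\big(\xi_j^{-l}-\xi_j^{\,l+2i}\big).
\end{equation}
Di Francesco \cite[Sect.~6]{DF} asked whether distances can be reached by a matrix model. Bouttier and Guitter \cite[Sect.~7.2]{BG12} raised the problem of finding explicit formulas for the discrete two-point function in higher genus.

Beyond the sphere, bijections with labelled one-face maps \cite{CMS,CD,Bet} express the two-point function as a multiple sum over labels. They lead to the existence of scaling limits \cite{Ch10,CD,BM}, but the sums are hard to evaluate. The only explicit two-point function that we know of in the literature is that of Guitter \cite{Gu10}, for the scaling limit of bipartite quadrangulations of the torus.

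\medskip
In this paper we solve the problem for all face weights and all closed surfaces. Theorem~\ref{thm:dip} writes the two-point function on a surface of Euler characteristic $2-h$ as the second difference, up to a constant, of an explicit finite sum $\Psi_i^{(h)}$. Its only ingredients are the usual series of maps with boundaries. Our main result, Theorem~\ref{thm:main}, states that for generic weights on faces of degree at most $p+2$,
\[
\Psi^{(h)}_i=\frac{\cP\big(i,\xi_1^{\pm2i},\dots,\xi_p^{\pm2i}\big)}{\tau_i^{\,2h}},\qquad h\geq1,\quad i\geq0,
\]
with the \emph{same} $\xi_j$ and $\tau_i$ as in \eqref{eq:tau}. Here $\cP$ is a polynomial, obtained by computing finitely many residues. Both theorems also hold for bipartite maps, where $\cP$ may depend on the parity of $i$.

We deduce that the scaling two-point function is elementary on every non-orientable surface (Theorem~\ref{thm:scal}). We carry out the residue computation in full for the projective plane (Theorem~\ref{thm:rp}). For instance, the distance between two uniform vertices of a uniform bipartite quadrangulation of the projective plane with $n$ faces, divided by $n^{1/4}$, has a limit law with mean
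\[
\frac{7\,\Gamma(3/4)}{2\sqrt6}=1.75\ldots
\]

Our method builds on several earlier ideas. The planar case of Theorem~\ref{thm:dip} is the Hankel determinant formula of \cite{BG12}; see also \cite{Qu} for its reading in terms of Lanczos coefficients. Abdesselam, Anderson and Miller \cite{AAM} and Buc-d'Alch\'e \cite{Buc} related the tridiagonal model of Dumitriu and Edelman \cite{DE} to labelled mobiles and maps, and \cite{Buc} observes that symmetric functions of distances occur in its expansion. Labellings with several local minima come from \cite{Mi,AB,BFG}. The new step is to tridiagonalize by blocks of size $k$, and to use $k$ as a weight per local minimum. The coefficient of $k^1$ then isolates the distances from one vertex, while the determinants of the blocks remain computable from the original matrix.

\subsection{Plan of the paper}
Section~\ref{sec:mat} identifies the two-point function with a matrix integral. Section~\ref{sec:dip} expands this integral and obtains the finite formula. Section~\ref{sec:closed} evaluates the formula for bounded face degrees, and Section~\ref{sec:scal} deals with large quadrangulations. Appendix~\ref{app:W} establishes the form of the series of maps with boundaries that we need. Appendix~\ref{app:rp} contains the computation for the projective plane.

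\section{Interpreting the two-point function as a matrix integral}\label{sec:mat}
We build a block tridiagonal matrix model which counts labelled maps. We then recognize the one-matrix model as one of its specializations (Proposition~\ref{prop:mat}).

\subsection{Maps and their generating functions}
A map $\m$ is a cellular embedding of a connected graph with at least one edge in a closed surface. Its sets of vertices, edges and faces are $V,E,F$, and its \emph{Euler genus} is $h=2-|V|+|E|-|F|$. It is \emph{rooted} if it has a marked oriented corner. Its weight is $w(\m)=\prod_{f\in F}g_{\deg f}$, where $g_1,g_2,\dots$ are formal variables.

We treat together orientable maps ($\beta=2$) and maps on all surfaces ($\beta=1$), and we set $b=2/\beta-1$. The series for a non-orientable surface is the difference between the two cases. We also cover the \emph{bipartite case}, where $g_d=0$ for odd $d$ and only bipartite maps are counted. In each of these four settings, the \emph{two-point function} is
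\begin{equation}\label{eq:G}
G^{(h)}_i:=\sum_{\m}\frac{w(\m)}{2|E|}\ \#\big\{(u,v)\in V^2:\ 1\leq d(u,v)\leq i\big\},
\end{equation}
where $\m$ runs over rooted maps of Euler genus $h$, and $d$ is the graph distance. On the sphere $G_i^{(0)}=\log R_i$.

Matrices are real if $\beta=1$ and complex if $\beta=2$; for $\beta=1$, ``Hermitian'' and ``unitary'' mean symmetric and orthogonal. A rectangular matrix is \emph{Gaussian} if its entries are independent standard Gaussian variables divided by $\sqrt N$. A square matrix $M$ is \emph{Gaussian Hermitian} if it is centered Gaussian and Hermitian, with $\E M_{ac}M_{a'c'}=(\delta_{ac'}\delta_{ca'}+b\,\delta_{aa'}\delta_{cc'})/N$. We set
\[
\cV(M):=\frac{\beta N}2\sum_{d\geq1}\frac{g_d}d\tr M^d .
\]
By Wick's formula \cite{Ey,MW}, for a Gaussian Hermitian matrix of any size,
\begin{equation}\label{eq:wick}
\log\E\,e^{\cV(M)}=\frac\beta2\sum_{\m\text{ rooted}}\frac{w(\m)}{2|E|}\,N^{|F|-|E|}\,\iota(\m),
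\end{equation}
where $\iota(\m)$ is the number of ways to give a matrix index to each vertex. If a symmetric set of entries of $M$ is replaced by zeros, \eqref{eq:wick} still holds provided that no edge is allowed to use one of these entries.

In the \emph{one-matrix model}, $M$ is Gaussian Hermitian of size $N$, and $\Tr=\tr$. In the bipartite case we take instead $M=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$ with $B$ Gaussian of size $N\times N$, and $\Tr$ is the trace over the first $N$ coordinates. Averages are the formal power series $\langle f\rangle:=\E[fe^{\cV(M)}]/\E\,e^{\cV(M)}$. The joint cumulants of traces are
\begin{equation}\label{eq:cum}
\langle\Tr M^{n_1};\dots;\Tr M^{n_r}\rangle=\sum_{h\geq0}N^{2-h-r}F^{(h)}_{n_1,\dots,n_r}.
\end{equation}
Here $F^{(h)}_{n_1,\dots,n_r}$ counts maps of Euler genus $h$ with $r$ boundaries, that is, numbered, rooted and unweighted faces, of degrees $n_1,\dots,n_r$. The orientations of the roots agree if $\beta=2$, and the root vertices have the same color in the bipartite case. We have $F_0^{(0)}=1$, and the other series with some $n_a=0$ vanish. We store these series in linear forms on polynomials:
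\[
\mu^{(h)}_r\big[x_1^{n_1}\cdots x_r^{n_r}\big]:=F^{(h)}_{n_1,\dots,n_r},\qquad \mu:=\mu_1^{(0)}.
\]

\subsection{A block tridiagonal model for labelled maps}
Fix $J\geq1$. A \emph{labelling} of a map is a function $\ell:V\to\{0,\dots,J\}$ which varies by at most $1$ along each edge (by exactly $1$ in the bipartite case). A \emph{source} is a vertex with no neighbour of smaller label. From any vertex, a path of decreasing labels leads to a source. Hence $u$ is the only source if and only if $\ell=\ell(u)+d(u,\cdot)$. Define
\[
\cF(k;n_1,\dots,n_J):=\sum_{\m\text{ rooted}}\frac{w(\m)}{2|E|}N^{|F|-|E|}\sum_{\ell}k^{\#\text{sources}}\prod_{v\text{ not a source}}n_{\ell(v)} .
\]

A $k\times k$ \emph{Wishart matrix} with parameter $n\in\mathbb N$ is $Y=Z^*Z$, with $Z$ Gaussian of size $n\times k$. We use the following classical facts (see \cite[Chap.~3]{Mu} for the real case). The law of $Y$ is invariant under unitary conjugation. For $n>k-1$ it has a density proportional to
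\begin{equation}\label{eq:dens}
(\det Y)^{\frac\beta2(n-k+1)-1}\,e^{-\frac{\beta N}2\tr Y},
\end{equation}
which defines it for real $n>k-1$. In that range, $\det(\frac{\beta N}2Y)$ is a product of independent Gamma variables of parameters $\frac\beta2(n-l)$, $0\leq l<k$. For all these values of $n$, we have $\E\,e^{-\tr\Theta Y}=\det(1+\frac{2}{\beta N}\Theta)^{-\beta n/2}$. A moment of order $\nu$ of the entries is therefore a polynomial in $n$ of degree at most $\nu$.

Take independent $k\times k$ matrices $A_0,\dots,A_J$ and $Y_1,\dots,Y_J$, where $A_j$ is Gaussian Hermitian (zero in the bipartite case) and $Y_j$ is Wishart with parameter $n_j$. Let $Q$ be the Hermitian block tridiagonal matrix with $Q_{j,j}=A_j$ and $Q_{j,j-1}=\sqrt{Y_j}$.

\begin{lem}\label{lem:lab}
The series $\log\E\,e^{\cV(Q)}$ and $\frac\beta2\cF(k;n_1,\dots,n_J)$ agree on all monomials $\prod_d g_d^{\lambda_d}$ with $\sum_d d\lambda_d\leq2k$.
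\end{lem}

\begin{proof}
Replace each block $Q_{j,j-1}$ by $Z_j=U_j\sqrt{Y_j}$, and $Q_{j-1,j}$ by $Z_j^*$. Here $U_j$ is any random unitary matrix such that the pairs $(U_j,Y_j)$ and the $A_j$ are all independent. This does not change the law of the spectrum. Indeed, put $O_0=I$ and $O_j=U_jO_{j-1}$. Conjugation by $\mathrm{diag}(O_j)$ restores the form of $Q$, with $Y_j$ and $A_j$ replaced by $O_{j-1}^*Y_jO_{j-1}$ and $O_j^*A_jO_j$. By induction on $j$, these matrices have the original joint law.

Suppose first that all $n_j$ lie in $\{0,\dots,k\}$. By polar decomposition, we may take for $Z_j$ a Gaussian $n_j\times k$ matrix completed by $k-n_j$ zero rows. We get a Gaussian Hermitian matrix with indices $(j,a)$, $1\leq a\leq k$, in which some entries are set to zero. The entry between $(j,a)$ and $(j-1,a')$ is present exactly when $a\leq n_j$. In \eqref{eq:wick}, the first components of the indices form a labelling. The second component has $k$ possible values at a source, and $n_j$ at any other vertex of label $j$. This proves the identity for such $n_j$.

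To extend it, consider the coefficient in $\E\,e^{\cV(Q)}$ of a monomial as in the statement, and take $U_j$ Haar distributed and independent of $Y_j$. The coefficient is the expectation of a polynomial of degree at most $2k$ in the entries. After averaging over the $U_j$, this polynomial is invariant under left multiplication of each $Z_j$ by a unitary matrix. By the first fundamental theorem of invariant theory, it is a polynomial of degree at most $k$ in the entries of each $Z_j^*Z_j=Y_j$. Its expectation is thus a polynomial of degree at most $k$ in each $n_j$.

The same is true of the coefficient in $e^{\beta\cF/2}$, since there are at most $k$ edges and every vertex other than a source is the upper end of an edge. The two polynomials agree on $\{0,\dots,k\}^J$, so they are equal.
\end{proof}

\noindent{\bf Remark.} Take $k=1$ and bipartite quadrangulations. In the variables $\log Y_j$, the critical points of the integrand of $\E\,e^{\cV(Q)}$ solve $Y_j=n_j/N+gY_j(Y_{j-1}+Y_j+Y_{j+1})$. This is the common form of the two systems \eqref{eq:two}, with $n_j/N$ in the role of the leaf weights of \cite{FG}.

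\subsection{Block Hankel determinants}
Return to the one-matrix model, with $N$ a multiple of $k$. Let $P$ be a Gaussian $N\times k$ matrix independent of $M$, completed by $N$ zero rows in the bipartite case. Our observable is the determinant of the $ik\times ik$ matrix
\[
\cH_i:=\big(P^*M^{a+a'}P\big)_{0\leq a,a'<i}.
\]

We apply the block version \cite{BV} of the tridiagonalization of \cite{DE}. By unitary invariance, we may assume that $P$ consists of a block $\sqrt{Y_0}$ above zeros, where $Y_0=P^*P$. The first block column of $M$ consists of a block $A_0$ above a Gaussian $(N-k)\times k$ matrix. A unitary change of the last $N-k$ coordinates, depending on that matrix only, turns it into a block $\sqrt{Y_1}$ above zeros. The remaining part of $M$ is still Gaussian Hermitian and independent of $Y_0,A_0,Y_1$, so we can iterate. In the bipartite case the changes of basis act alternately on the two halves of the coordinates.

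In the end $M$ has become the matrix $Q$, independent of $Y_0$, with
\begin{equation}\label{eq:nj}
n_j=N-jk\qquad\big(n_j=N-\lfloor j/2\rfloor k\ \text{ in the bipartite case}\big).
\end{equation}
This also gives the parameter of $Y_0$. Now $\cH_i$ is the Gram matrix of $(P,MP,\dots,M^{i-1}P)$. In the new basis, the latter matrix is block triangular with diagonal blocks $\sqrt{Y_a}\cdots\sqrt{Y_0}$. Hence
\begin{equation}\label{eq:det}
\log\det\cH_i=\sum_{j=0}^{i-1}(i-j)\log\det Y_j .
\end{equation}

Fix a monomial in the weights, take $k$ large enough for Lemma~\ref{lem:lab}, and let $N\to\infty$. Differentiating the identity of the lemma in $n_j$ and using \eqref{eq:dens}, we get
\begin{equation}\label{eq:der}
\langle\log\det Y_j\rangle-\E\log\det Y_j=\frac{\partial\cF}{\partial n_j},\qquad j\geq1.
\end{equation}
For $j=0$ the left-hand side vanishes by independence.

The right-hand side of \eqref{eq:der} counts labelled maps with a marked, unweighted vertex $v$ of label $j$ which is not a source. All labels are at most $j+|E|$, so the bound $J$ plays no role for large $N$. Under \eqref{eq:nj}, each term is a polynomial in $k$ and $1/N$, divisible by $k^{\#\text{sources}}$. The coefficient of $k^1$ thus comes from labellings with a single source $u$. Given $u\neq v$, there is one such labelling if $d(u,v)\leq j$, and none otherwise. It carries the factor $N^{|F|-|E|+|V|-2}=N^{-h}$. Therefore
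\[
[k^1N^{-h}]\ \frac{\partial\cF}{\partial n_j}=G_j^{(h)} .
\]

It remains to treat
\[
\E\log\det Y_j=\sum_{l=0}^{k-1}\Big(\frac{\Gamma'}{\Gamma}\big(\tfrac\beta2(n_j-l)\big)-\log\tfrac{\beta N}2\Big).
\]
Write $n_j=N-\nu k$. By Stirling's series, the coefficient of $N^{-h}$ is $\sum_{l<k}\varphi_h(\nu k+l)$ for some polynomial $\varphi_h$. This equals $\tilde\varphi_h(\nu k+k)-\tilde\varphi_h(\nu k)$, where $\tilde\varphi_h$ is a discrete primitive of $\varphi_h$. Its coefficient of $k^1$ is $c_h:=\tilde\varphi_h'(0)$, whatever the value of $j$. With \eqref{eq:det}, we have proved:

\begin{prop}\label{prop:mat}
At each order in the weights and for $k$ large enough, $\langle\log\det\cH_i\rangle$ has an asymptotic expansion in $1/N$ whose coefficients are polynomials in $k$. There are constants $c_h$ such that
\[
[k^1N^{-h}]\ \langle\log\det\cH_i\rangle=\binom{i+1}2c_h+\sum_{j=1}^{i-1}(i-j)\,G^{(h)}_j .
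\]
\end{prop}

\section{Expressing the two-point function as a finite sum over dipoles}\label{sec:dip}
We now compute the same average without changing the basis. The comparison with Proposition~\ref{prop:mat} gives a formula in which no labels remain (Theorem~\ref{thm:dip}).

\subsection{Dipoles and their fillings}
Let $H_i:=(F^{(0)}_{a+a'})_{0\leq a,a'<i}$. Its determinant equals $1$ when the weights vanish, so $H_i$ is invertible over formal power series. The \emph{Christoffel--Darboux kernel} of $\mu$ is
\[
K_i(x,y):=\sum_{0\leq a,a'<i}(H_i^{-1})_{aa'}\,x^ay^{a'} .
\]
In the bipartite case $K_i=K_i^++K_i^-$, where $K_i^+$ is even in each variable and $K_i^-$ is odd in each variable.

A \emph{dipole} is a map with two vertices $u,v$ and $m\geq1$ edges, all joining $u$ to $v$. It is rooted at $v$, and it is required to be orientable if $\beta=2$. A \emph{filling} is a partition of its faces into blocks, with an integer $h_B\geq0$ for each block $B$. One may think of a surface of Euler genus $h_B$ with $|B|$ holes, glued along the faces of $B$. Accordingly, the Euler genus of the filled dipole is
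\begin{equation}\label{eq:h}
h=m+\sum_B\big(h_B+|B|-2\big).
\end{equation}
A \emph{disc} is a block with $|B|=1$ and $h_B=0$. The filling is \emph{proper} if no face of degree $2$ is a disc.

Only discs contribute negatively to \eqref{eq:h}. In a proper filling they have degree at least $4$, so there are at most $m/2$ of them. Hence
\begin{equation}\label{eq:m}
m\leq2h ,
\end{equation}
and the set $\mathcal D_h$ of properly filled dipoles of Euler genus $h$ is finite.

Attach a variable $x_f$ to each face $f$, and let $f(e),f'(e)$ be the faces on the two sides of an edge $e$. The \emph{amplitude} of a filled dipole $\delta$ is
\[
\mathcal A_i(\delta):=\Big(\bigotimes_B\mu^{(h_B)}_{|B|}\Big)\Big[\prod_eK_i\big(x_{f(e)},x_{f'(e)}\big)\Big],
\]
where the form attached to $B$ acts on the variables of the faces of $B$. In the bipartite case, $\prod_eK_i$ is replaced by $\prod_eK_i^++\prod_eK_i^-$. We set $\Psi^{(h)}_0=0$ and, for $i\geq1$,
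\begin{equation}\label{eq:Psi}
\Psi^{(0)}_i:=\log\det H_i,\qquad \Psi^{(h)}_i:=\sum_{\delta\in\mathcal D_h}\frac{(-1)^{m(\delta)-1}}{m(\delta)}\,\mathcal A_i(\delta)\quad(h\geq1).
\end{equation}

\subsection{Expansion of the determinant}
Put $\Xi:=(H_i^{-1}\otimes I_k)\cH_i-I_{ik}$. Formally,
\begin{equation}\label{eq:log}
\log\det\cH_i=k\log\det H_i+\sum_{m\geq1}\frac{(-1)^{m-1}}m\tr\Xi^m .
\end{equation}
Let us check that averaging \eqref{eq:log} term by term gives the asymptotic expansion of Proposition~\ref{prop:mat}.

Let $\mathbf y$ be the list of the real coordinates of the matrices $P^*M^nP-F^{(0)}_n|_{g=0}\,I_k$, for $n\leq2i-2$. By Wick's formula, $\mathbf y=O(N^{-1/2})$ in every $L^q$, $q<\infty$. The function $\log\det\cH_i$ is analytic near $\mathbf y=0$, and it is bounded in every $L^q$ by \eqref{eq:det}. It therefore differs from its Taylor polynomial of degree $\nu$ by $O(N^{-(\nu+1)/2})$ in $L^2$. Indeed, Taylor's bound applies near $\mathbf y=0$, and the complementary event has probability smaller than any power of $N$.

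The coefficient of a fixed monomial of the weights in $\langle f\rangle$ is $O(N^C\|f\|_2)$, with $C$ independent of $f$. So the Taylor series may be averaged term by term, and only finitely many of its terms contribute to a given order in the weights and in $1/N$. Finally \eqref{eq:log} is an identity in $\mathbb R[[g_1,g_2,\dots,\mathbf y]]$, because the entries of $\Xi$ have no constant term. This proves the claim.

\medskip
For a polynomial $f$, write $\Lambda(f)=P^*f(M)P$ and $\dot\Lambda(f)=\Lambda(f)-\mu[f]I_k$. The blocks of $\cH_i-H_i\otimes I_k$ are the $\dot\Lambda(x^{a+a'})$. Thus $\tr\Xi^m$ is the image of $K_i(x_1,x_2)K_i(x_2,x_3)\cdots K_i(x_m,x_1)$ under the linear map
\[
f_1(x_1)\cdots f_m(x_m)\ \mapsto\ \tr\,\dot\Lambda(f_1)\cdots\dot\Lambda(f_m).
\]

Consider first the product without dots. Call $j$ and $j'$ the factors $P^*$ and $P$ of $\Lambda(f_j)$. Introduce the matchings $\alpha=\{\{j,j'\}\}$ and $\gamma=\{\{j',j+1\}\}$, with $j$ taken modulo $m$. Wick's formula for $P$ gives
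\begin{equation}\label{eq:wickP}
\E_P\tr\Lambda(f_1)\cdots\Lambda(f_m)=N^{-m}\sum_\pi k^{\#\text{cycles of }\pi\cup\gamma}\prod_{\text{cycles }c\text{ of }\pi\cup\alpha}\Tr\prod_{j\in c}f_j(M).
\end{equation}
The sum is over perfect matchings $\pi$ of the $2m$ symbols, which must match primed with unprimed symbols if $\beta=2$. In the bipartite case, \eqref{eq:wickP} holds for even $f_j$, and $\Lambda(f)$ and $\mu[f]$ vanish for odd $f$. We then keep the part of the product of kernels which is even in each $x_j$, namely $\prod K_i^++\prod K_i^-$.

The coefficient of $k^1$ selects the $\pi$ for which $\pi\cup\gamma$ is a single cycle. These matchings encode the dipoles. The symbols are the edge sides, and the pairs of $\gamma$ are the edges. The pairs of $\alpha$ and of $\pi$ are the corners at $v$ and at $u$, and the cycles of $\pi\cup\alpha$ are the faces. Each kernel sits on an edge, and \eqref{eq:wickP} identifies the variables which belong to the same face.

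Next we average over $M$ and expand moments into cumulants. By \eqref{eq:cum} this produces a sum over fillings, and by \eqref{eq:h} the power of $N$ is $N^{-h}$.

It remains to restore the dots. Take a term in which $\{j,j'\}\in\pi$ and this face of degree $2$ is a disc. It equals $\mu[f_j]$ times a term for the product with $\Lambda(f_j)$ omitted, and this correspondence is bijective. By inclusion--exclusion, subtracting the $\mu[f_j]I_k$ deletes exactly the improper fillings. Therefore
\[
[k^1N^{-h}]\ \langle\log\det\cH_i\rangle=\Psi^{(h)}_i .
\]
In Proposition~\ref{prop:mat}, the case $i=1$ gives $c_h=\Psi_1^{(h)}$. Taking second differences, we arrive at:

\begin{theo}\label{thm:dip}
For arbitrary face weights, for $\beta\in\{1,2\}$, and both for general and for bipartite maps,
\[
G^{(h)}_i=\Psi^{(h)}_{i+1}-2\Psi^{(h)}_i+\Psi^{(h)}_{i-1}-\Psi_1^{(h)},\qquad h\geq0,\quad i\geq1,
\]
where $\Psi^{(h)}_i$ is given by \eqref{eq:Psi}. The term $\Psi^{(h)}_1$ does not depend on the weights.
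\end{theo}

\noindent{\bf Remark.} For $h=0$ this is the formula $R_i=\det H_{i+1}\det H_{i-1}/(\det H_i)^2$ of \cite{BG12}. The projective plane ($\beta=1$, $h=1$) has two properly filled dipoles:
\begin{equation}\label{eq:h1}
\Psi_i^{(1)}=\mu_1^{(1)}[K_i(x,x)]-\tfrac12\,\mu[K_i(x,x)^2],\qquad \Psi_1^{(1)}=-\tfrac12 .
\end{equation}
The torus ($\beta=2$, $h=2$) has four, and $\Psi_1^{(2)}=\frac1{12}$:
\[
\Psi_i^{(2)}=\mu_1^{(2)}[K_i(x,x)]-\tfrac12\mu^{(0)}_2[K_i(x,y)^2]+\tfrac13\mu[K_i(x,x)^3]-\tfrac14(\mu\otimes\mu)[K_i(x,y)^4].
\]
For quadrangulations, the last formula gives $G_1^{(2)}=\frac{15}4g^2+O(g^3)$. This agrees with \eqref{eq:G}: the torus has $15$ rooted quadrangulations with two faces, each with two vertices and four edges.

\section{A closed form for maps of bounded face degrees}\label{sec:closed}
The kernel $K_i$ involves the inverse of a matrix of size $i$. For bounded degrees, we express it by determinants of fixed size and evaluate the amplitudes by residues (Theorem~\ref{thm:main}).

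\subsection{The kernel}
Fix $h\geq1$ and $p\geq1$. Assume that $g_d=0$ for $d>p+2$ and that $g_{p+2}\neq0$. Define
\[
W^{(h')}_r(x_1,\dots,x_r):=\sum_{n_1,\dots,n_r\geq0}F^{(h')}_{n_1,\dots,n_r}\prod_ax_a^{-n_a-1},\qquad W:=W_1^{(0)}.
\]
The number of rooted maps of a given genus grows exponentially with the number of edges. We may therefore take the weights to be small complex numbers. The series $G_i^{(h')}$, $h'\leq h$, then converge for all $i$, and in particular $\det H_i\neq0$. The finitely many $W_r^{(h')}$ that we need converge for $|x_a|>\rho$, with $\rho$ independent of the weights.

The planar series is classical \cite[Sect.~3]{BG12}, \cite[Chap.~3]{Ey}. There are algebraic series $R=1+O(g)$ and $S=O(g)$, and a polynomial $q(x)=1+O(g)$ of degree $p$, such that
\begin{equation}\label{eq:W}
W(x)=\tfrac12\big(\omega(x)-q(x)\,s\big),\qquad \omega(x):=x-\sum_dg_dx^{d-1},
\end{equation}
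where $s=\sqrt{(x-S)^2-4R}$. The polynomial $q$ is the polynomial part of $\omega/s$. We use the parametrization
\[
x=x(z)=S+\sqrt R\,(z+1/z),\qquad s=s(z)=\sqrt R\,(z-1/z),\qquad dx=s\,dz/z,
\]
in which the series converge for large $z$. For small weights, the zeros $\theta_1,\dots,\theta_p$ of $q$ satisfy $|\theta_j|>\rho$. We write $\theta_j=x(\xi_j)$ with $|\xi_j|<1$; these are the $\xi_j$ of \eqref{eq:tau}. We assume that \emph{the zeros of $q$ are simple}. This holds generically, and in particular when $g_{p+2}$ is the only non-zero weight.

By \eqref{eq:W}, $\mu[f]=R\,\sigma[qf]$, where $\sigma$ is the semicircle law with mean $S$ and variance $R$. The monic orthogonal polynomials of $\sigma$ are $R^{n/2}U_n$, with
\[
U_n(x)=\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}} .
\]
Let $D_n(\cdot)$ denote the $n\times n$ Hankel determinant of a linear form, so that $D_n(\sigma)=R^{n(n-1)/2}$. Christoffel's formula (see \cite{Kr}) states that
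\[
D_n\Big(\prod_{j=1}^r(y_j-\cdot)\,\sigma\Big)=D_n(\sigma)\,\frac{\det_{1\leq j,l\leq r}\big(R^{(n+l-1)/2}U_{n+l-1}(y_j)\big)}{\prod_{j<l}(y_l-y_j)} .
\]
Moreover $D_i(\mu)K_i(x,x')=D_{i-1}\big((x-\cdot)(x'-\cdot)\mu\big)$, by row and column operations in the bordered determinant given by Cramer's rule. Apply Christoffel's formula to the points $\theta_1,\dots,\theta_p$, and then to $\theta_1,\dots,\theta_p,x,x'$. For $x=x(z)$ and $x'=x(z')$ we find
\begin{equation}\label{eq:K}
K_i(x,x')=\frac{C\,\Delta_i(z,z')}{\tau_i\ q(x)s(z)\ q(x')s(z')\ (x-x')},
\end{equation}
where $C$ does not depend on $i,z,z'$. Here $\Delta_i$ is the determinant with columns $l=0,\dots,p+1$ and with rows
\[
\big(\xi_j^{-l}-\xi_j^{\,l+2i}\big)_l\quad(1\leq j\leq p),\qquad\big(z^{-i-l}-z^{i+l}\big)_l,\qquad\big(z'^{\,-i-l}-z'^{\,i+l}\big)_l .
\]
Formula \eqref{eq:K} also holds for $i=0$, where both sides vanish.

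\subsection{An algebra of rational functions}
Let $\cC=\{1,-1,\xi_1^{\pm1},\dots,\xi_p^{\pm1}\}$ and $\epsilon=1$. In the bipartite case, where $S=0$ and the $\xi_j$ come in opposite pairs, we add $\pm\ii$ to $\cC$ and let $\epsilon$ range over $\pm1$. Let $\cB_r$ be the $\mathbb C$-algebra of functions of $z_1,\dots,z_r$ generated by
\[
\frac1{1-cz_a}\quad(c\in\cC),\qquad\frac1{1-\epsilon z_az_{a'}^{\pm1}}\quad(a\neq a').
\]
Using $\frac1{1-y}+\frac1{1-1/y}=1$, one checks the first two properties below on the generators. The third follows from partial fractions.
\begin{itemize}
\item[(B1)] $\cB_r$ is stable under $z_a\partial_{z_a}$ and under $z_a\mapsto\epsilon z_a^{\pm1}$. Its elements are regular at $z_1=0$ and at $z_1=\infty$, with values there in $\cB_{r-1}$.
\item[(B2)] The poles in $z_1$ of $f\in\cB_r$ lie among the points $z_*\in\cC$ and $z_*=\epsilon z_a^{\pm1}$. At each such point, the Laurent expansion in $t$ of $f(z_*e^t,z_2,\dots,z_r)$ has coefficients in $\cB_{r-1}$.
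\item[(B3)] $\cB_1$ is the set of rational functions whose poles on the Riemann sphere all lie in $\cC$.
\end{itemize}
Thus $1/s$, $1/q(x)$ and $1/(x-\theta_j)$ are in $\cB_1$, as is $1/x$ in the bipartite case. Writing $x_a=x(z_a)$, we also have
\[
\frac1{x_1-\epsilon x_2}=\frac1{s(z_1)}\Big(\frac1{1-\epsilon z_2/z_1}-\frac1{1-\epsilon z_1z_2}\Big)\in\cB_2 .
\]

The rationality of the series $W^{(h')}_r$ in the variables $z_a$ is known from topological recursion \cite{Ey,CE,CDO}. We need the following precise form, which we derive from Tutte's equations in Appendix~\ref{app:W}. The proof is a recursion which computes these series.

\begin{lem}\label{lem:W}
If $(h',r)\neq(0,1)$, then $W_r^{(h')}(x_1,\dots,x_r)\in\cB_r$.
\end{lem}

\begin{lem}\label{lem:int}
Let $f\in\cB_r$ and $e_1,\dots,e_r\in\mathbb Z$, and put $I=2i+p+1$. For $i\geq0$, the integral
\[
\oint_{|z_1|\gg\dots\gg|z_r|\gg1}f(z_1,\dots,z_r)\prod_az_a^{e_aI}\frac{dz_a}{2\pi\ii z_a}
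\]
is a polynomial in $i$ and the $\xi_j^{\pm2i}$, and also in $(-1)^i$ in the bipartite case.
\end{lem}

\begin{proof}
We integrate over $z_1$ and use induction on $r$. The contour encloses all finite poles. By (B1), the result is zero if $e_1<0$, and it is $f(\infty,z_2,\dots,z_r)\in\cB_{r-1}$ if $e_1=0$.

If $e_1>0$ there is no pole at $0$, so we get the sum of the residues at the points $z_*$ of (B2). Setting $z_1=z_*e^t$ shows that each residue is $z_*^{e_1I}$ times a polynomial in $I$ with coefficients in $\cB_{r-1}$. For $z_*\in\cC$, the first factor is a constant times $z_*^{2e_1i}$, which has the required form. For $z_*=\epsilon z_a^{\pm1}$ it is $\epsilon^{e_1(p+1)}z_a^{\pm e_1I}$, which only changes $e_a$ into $e_a\pm e_1$.
\end{proof}

\subsection{Evaluation of the amplitudes}
Fix $\delta\in\mathcal D_h$ with $m$ edges. We write each linear form in $\mathcal A_i(\delta)$ as
\[
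\mu_r^{(h')}[f]=\oint f\,W_r^{(h')}\prod_as(z_a)\frac{dz_a}{2\pi\ii z_a}.
\]
Any large circles may be used, so we nest them as in Lemma~\ref{lem:int}. Then we expand the determinant in \eqref{eq:K}. This turns $\tau_iK_i(x,x')$ into a linear combination, with coefficients polynomial in the $\xi_j^{2i}$, of terms
\begin{equation}\label{eq:terms}
\frac{z^{\pm(i+l)}}{q(x)s(z)}\cdot\frac{z'^{\,\pm(i+l')}}{q(x')s(z')}\cdot\frac1{x-x'},\qquad0\leq l,l'\leq p+1,
\end{equation}
the two signs being independent. If an edge has the same face on both sides, l'H\^opital's rule replaces the last factor by $\mp(i+l')/s(z)$. In the bipartite case we use $2K_i^\pm(x,x')=K_i(x,x')\pm K_i(-x,x')$, which adds similar terms with last factor $(-1)^i/(x+x')$. In every case, the last factor is an element of $\cB_1$ or $\cB_2$ times a polynomial in $i$ or a sign $(-1)^i$.

A face of degree $2d$, with variable $z$, collects $2d$ of the other factors of \eqref{eq:terms}. Their product is
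\[
z^{eI}\cdot\frac{z^\lambda}{(q(x)s(z))^{2d}},\qquad e,\lambda\in\mathbb Z,\quad|\lambda|\leq d(p+1),
\]
where $e$ and $\lambda$ do not depend on $i$. The function $qs$ has its zeros in $\cC$ and poles of order $p+1$ at $0$ and $\infty$. So $z^\lambda/(qs)^{2d}$ vanishes to order at least $d(p+1)$ at $0$ and $\infty$. By (B3), it stays in $\cB_1$ after multiplication by $s$.

If the face is a disc, we must multiply by $sW$ instead. By \eqref{eq:W}, this is a Laurent polynomial with poles of order at most $p+2$. The filling is proper, so $d\geq2$ and the product is again in $\cB_1$. The blocks which are not discs are covered by Lemma~\ref{lem:W}.

Thus $\tau_i^m\mathcal A_i(\delta)$ is a combination of the integrals of Lemma~\ref{lem:int}, with coefficients of the same form as these integrals. All exponents and pole orders met on the way are bounded in terms of $h$ and $p$. Since $m\leq2h$ by \eqref{eq:m}, we have established our main result:

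\begin{theo}\label{thm:main}
Let $h,p\geq1$ and $\beta\in\{1,2\}$. Consider small weights on faces of degree at most $p+2$, such that $q$ has $p$ distinct zeros. There is a polynomial $\cP$ such that
\[
\Psi_i^{(h)}=\frac{\cP\big(i,\xi_1^{\pm2i},\dots,\xi_p^{\pm2i}\big)}{\tau_i^{\,2h}}\qquad\text{for all }i\geq0 .
\]
Its degree is bounded in terms of $h$ and $p$. Its coefficients are algebraic functions of the weights, given by finitely many residues. The same holds for bipartite maps, with one polynomial for each parity of $i$.

Consequently, on every closed surface, the two-point function at distance $i\geq1$ is a rational function of $i,\xi_1^{2i},\dots,\xi_p^{2i}$ (for each parity of $i$ in the bipartite case).
\end{theo}

\section{Large quadrangulations of non-orientable surfaces}\label{sec:scal}
We now specialize to bipartite quadrangulations with a weight $g$ per face, and let $g$ approach its critical value $1/12$.

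\subsection{The scaling function}
With $R$ and $X\in(0,1)$ as in \eqref{eq:RX}, we have $q(x)=1-2gR-gx^2$ and $\xi_1=-\xi_2=\sqrt X$. Up to a constant factor, $\tau_i$ equals $(1-X^{i+1})(1-X^{i+2})$.

Let $\Sigma$ be the non-orientable surface of Euler genus $h$, and let $G_i^\Sigma$ be its two-point function. We use two known results.
\begin{itemize}
\item The number of rooted bipartite quadrangulations of $\Sigma$ with $n$ faces is asymptotic to a positive constant times $n^{5(h-2)/4}12^n$ \cite{BC}.
\item In a uniform such quadrangulation, the profile of distances from a uniform vertex, rescaled by $n^{1/4}$, converges in law to a random probability measure \cite{CD}. In particular, for two independent uniform vertices, $n^{-1/4}d(u,v)$ converges in law to a random variable $D_\Sigma$.
\end{itemize}
Let $\mathsf A$ be a Gamma variable of parameter $\eta=(5h-2)/4$, independent of $D_\Sigma$. The \emph{scaling two-point function} is
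\[
\Phi_\Sigma(L):=\mathbb P(\cL\leq L),\qquad \cL:=\sqrt6\,\mathsf A^{1/4}D_\Sigma .
\]
It is continuous for $L>0$, because $\mathsf A$ has a density.

Set $g=\frac1{12}e^{-\varepsilon^4}$ and $X=e^{-a}$. Then $a\sim\sqrt6\,\varepsilon$ as $\varepsilon\to0$, by \eqref{eq:RX}. The ratio $G_i^\Sigma/G^\Sigma_\infty$ is the probability that $d(u,v)\leq i$, for two distinct uniform vertices in a uniform quadrangulation of random size $n$. By \eqref{eq:G}, the weight of the size $n$ is asymptotically proportional to $n^{\eta-1}e^{-\varepsilon^4n}$, so $\varepsilon^4n$ converges in law to $\mathsf A$. Hence
\begin{equation}\label{eq:lim}
G_i^\Sigma/G_\infty^\Sigma\ \longrightarrow\ \Phi_\Sigma(L)\qquad\text{as }a\to0,\ ai\to L>0 .
\end{equation}

Consider the sequence $\prod_{l=0}^3(1-X^{i+l})^{2h}\,G_i^\Sigma/G_\infty^\Sigma$, for even $i\geq2$. For small $g$, Theorems~\ref{thm:dip} and~\ref{thm:main} show that it is a linear combination of the sequences $i^lX^{ei}$ with $0\leq l\leq\nu$ and $|e|\leq\nu$, where $\nu$ depends on $h$ only. This property amounts to a linear recurrence with characteristic polynomial $\prod_e(y-X^{2e})^{\nu+1}$. By analyticity in $g$, it holds on all of $(0,1/12)$. The sequence is bounded, so no term with $e<0$ occurs. It is thus equal to $\cP_g(ai,e^{-ai})$, where $\cP_g$ has degree at most $\nu$ in each variable.

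The functions $L^le^{-eL}$ are linearly independent. We can therefore choose $(\nu+1)^2$ points $L_j>0$ such that a polynomial of this kind is determined by its values at the $(L_j,e^{-L_j})$. The same then holds, with continuous dependence, at nearby points. Applying \eqref{eq:lim} to even integers $i_j$ with $ai_j\to L_j$ shows that $\cP_g$ converges as $g\to1/12$. A second use of \eqref{eq:lim} gives:

\begin{theo}\label{thm:scal}
For the non-orientable surface $\Sigma$ of Euler genus $h$, there is a polynomial $\cP_\Sigma=\lim_{g\to1/12}\cP_g$ such that
\[
\Phi_\Sigma(L)=\frac{\cP_\Sigma(L,e^{-L})}{(1-e^{-L})^{8h}},\qquad L>0 .
\]
\end{theo}

In particular $1-\Phi_\Sigma$ decays exponentially. The law of $D_\Sigma$ is then determined by
\begin{equation}\label{eq:mellin}
\E[D_\Sigma^r]=\frac{\Gamma(\eta)}{6^{r/2}\,\Gamma(\eta+r/4)}\int_0^\infty rL^{r-1}\big(1-\Phi_\Sigma(L)\big)\,dL,\qquad\mathrm{Re}\,r>0 .
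\end{equation}

\subsection{The projective plane}
Put
\[
T:=\frac{1+X}{1-X},\qquad\phi_j:=\frac{1+X^j}{1-X^j}.
\]
The residues for \eqref{eq:h1} are computed in Appendix~\ref{app:rp}. They give, for $i\geq1$,
\begin{equation}\label{eq:rp}
G_i^{(1)}=\tfrac12+\psi_{i+3}-\psi_{i+2}-\psi_{i+1}+\psi_i ,
\end{equation}
where
\begin{equation}\label{eq:psi}
\begin{split}
\psi_j=\frac{3T^2+1}{256\,T^3}\Big[&4T^2(3T^2-4T-1)\,j^2-T(3T^2+1)(5T^2-3)\,j(\phi_j^2+2\phi_j)\\
&+16T^2(3T^2-1)\,j\phi_j+3(T^2-1)(5T^4+2T^2+1)\,\phi_j\\
&-(T^2-1)^3X^j\Big].
\end{split}
\end{equation}
For example $G_1^{(1)}=\frac12g+5g^2+\cdots$ and $G^{(1)}_\infty=\frac12g+\frac{15}2g^2+\cdots$. This agrees with \eqref{eq:G}, since there are $1$ and $10$ rooted bipartite quadrangulations of the projective plane with one and two faces.

Let $a\to0$ with $aj=L$, so that $T\sim2/a$. Then $256\,\psi_j/(3T^5)$ tends to
\[
\chi(L):=3L^2-\tfrac{15}2L(\phi^2+2\phi)+15\phi-e^{-L},\qquad\phi=\coth(L/2),
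\]
locally uniformly in the half-plane $\mathrm{Re}\,L>0$. The difference operator in \eqref{eq:rp} is asymptotic to $2a^2\partial_L^2$, and $G^{(1)}_\infty-\frac12$ comes from the term in $j^2$. So \eqref{eq:lim} gives $\Phi_\Sigma=\chi''/6$.

We expand this in powers of $e^{-L}$ and insert the result in \eqref{eq:mellin}. The integration can be done term by term for $r>3$, and the identity extends to $r>0$ by analytic continuation. This proves:

\begin{theo}\label{thm:rp}
The two-point function of bipartite quadrangulations of the projective plane $\Sigma$ is given by \eqref{eq:rp} and \eqref{eq:psi}. Its scaling limit is
\[
\Phi_\Sigma(L)=1-\tfrac16e^{-L}-5\sum_{n\geq1}\big(n^2(n+1)L-3n^2-2n\big)e^{-nL}.
\]
For $r>0$, the moments of the limiting distance are
\[
\E[D_\Sigma^r]=\frac{\Gamma(3/4)\,\Gamma(r+1)}{6^{r/2}\,\Gamma\big(\frac{r+3}4\big)}\Big(\frac16+5(r-3)\zeta(r-2)+5(r-2)\zeta(r-1)\Big),
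\]
where $\zeta$ is Riemann's function and the values at $r=2,3$ are taken by continuity. In particular $\E[D_\Sigma]=7\,\Gamma(3/4)/(2\sqrt6)$.
\end{theo}

\appendix

\section{A proof of Lemma~\ref{lem:W}}\label{app:W}
We write $h$ for $h'$ and use induction on $h+r$. The cylinder series is classical \cite{Ey,CE}:
\[
W_2^{(0)}=\frac{(1+b)\,z_1z_2}{s(z_1)s(z_2)(1-z_1z_2)^2}\in\cB_2 .
\]
In the bipartite case one takes half of its odd part in $x_1$, which is also in $\cB_2$.

Let now $(h,r)\neq(0,1),(0,2)$, and write $x=x_1$ and $\mathbf x=(x_2,\dots,x_r)$. Deleting the root edge of the first boundary, or integrating by parts in the matrix integral, gives Tutte's equation
\begin{align*}
\big(\omega(x)W_r^{(h)}(x,\mathbf x)\big)_-={}&W_{r+1}^{(h-2)}(x,x,\mathbf x)+\sum_{\substack{h_1+h_2=h\\ \mathbf x'\sqcup\mathbf x''=\mathbf x}}W^{(h_1)}(x,\mathbf x')\,W^{(h_2)}(x,\mathbf x'')\\
&-b\,\partial_xW_r^{(h-1)}(x,\mathbf x)\\
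&+(1+b)\sum_{a=2}^r\partial_{x_a}\frac{W^{(h)}_{r-1}(x,\mathbf x\setminus x_a)-W^{(h)}_{r-1}(\mathbf x)}{x-x_a}.
\end{align*}
Here $(\cdot)_-$ keeps the negative powers of $x$. In the bipartite case only half of the edge sides are available for each gluing. The operator $\partial_x$ in the second line becomes $\frac12(\partial_x+1/x)$, and the third line is replaced by half of its even part in $x$.

Two terms of the quadratic sum equal $W(x)W_r^{(h)}(x,\mathbf x)$. Move them to the left, and call $\Theta(z)$ what remains on the right, where $z=z_1$. By \eqref{eq:W},
\[
q(x)\,s(z)\,W_r^{(h)}=\Theta(z)+\Pi(x),
\]
where $\Pi$ is the polynomial part of $\omega W_r^{(h)}$ in $x$. Since $W_r^{(h)}=O(x^{-2})$, we have $\deg\Pi\leq p-1$. The series $W_r^{(h)}$ converges at $x=\theta_j$, that is, at $z=1/\xi_j$. Hence $\Pi(\theta_j)=-\Theta(1/\xi_j)$, and Lagrange interpolation gives
\begin{equation}\label{eq:rec}
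W_r^{(h)}=\frac{\Theta(z)}{q(x)s(z)}-\sum_{j=1}^p\frac{\Theta(1/\xi_j)}{q'(\theta_j)\,(x-\theta_j)\,s(z)} .
\end{equation}

If $(h,r)\neq(1,1)$, all the series in $\Theta$ differ from $W$ and are covered by the induction hypothesis. The derivative $\partial_x=s^{-1}z\partial_z$ preserves the algebras $\cB$ by (B1). So does the restriction to a diagonal or to $z=1/\xi_j$ of a function which is regular there, by (B2). Thus $\Theta\in\cB_r$, and \eqref{eq:rec} lies in $\cB_r$.

If $(h,r)=(1,1)$, then $\Theta$ is a rational function of $z$. Its poles are in $\cC$, except for a pole of order at most $p$ at $0$. So $\Theta/(qs)\in\cB_1$ by (B3), and \eqref{eq:rec} again lies in $\cB_1$. \qed

\section{Derivation of \eqref{eq:rp}}\label{app:rp}
Put $X=e^{-a}$ and $z^2=e^t$. Then $T=\coth(a/2)$ and $c:=gR^2=(T^2-1)/(3T^2+1)$. Define
\[
\Delta=2(\cosh a-\cosh t),\quad\mathsf u=\frac{2\sinh t}\Delta,\quad\mathsf v=\frac{2\sinh a}\Delta,\quad\Omega=\frac1{2\Delta\,(\cosh t-1)},
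\]
so that $Rq(x)=c\Delta$. Formula \eqref{eq:rec}, with $\Theta=-\frac12(W'+W/x)$, gives
\[
W_1^{(1)}=\tfrac14\,\partial_x\log\big[(1-z^{-4})(1-Xz^{-2})^2\big].
\]
Let $\oint$ denote integration against $dt/(2\pi\ii)$ along a vertical segment of length $2\pi$, far to the right. For an even polynomial $f$ we then have
\begin{equation}\label{eq:mus}
\mu[f]=-\frac c2\oint\frac f\Omega,\qquad\mu_1^{(1)}[f]=\frac12\oint f\cdot(\coth t-2+\mathsf v-\mathsf u).
\end{equation}

For $j\geq1$, let $\kappa_j$ be the reproducing kernel of $\mu$ on the polynomials spanned by $x^{j-3},x^{j-5},\dots$, with $\kappa_1=\kappa_2=0$. Then $\{K_i^+,K_i^-\}=\{\kappa_{i+1},\kappa_{i+2}\}$. The corresponding kernel for $\sigma$ is
\[
\kappa_j^\sigma(x,x')=\frac{U_{j-1}(x)U_{j-3}(x')-U_{j-3}(x)U_{j-1}(x')}{2(\cosh t-\cosh t')},
\]
and we have
\[
Rq(x)\,\kappa_j(x,x')=\kappa_j^\sigma(x,x')-\frac{U_{j-1}(x)}{U_{j-1}(\theta_1)}\,\kappa_j^\sigma(\theta_1,x').
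\]
Indeed, both sides lie in the span of $x^{j-1},x^{j-3},\dots$ and vanish at $\theta_1$, and they have the same $\sigma$-integrals against $x^{j-3},x^{j-5},\dots$. On the diagonal this reads
\[
\kappa_j(x,x)=\frac\Omega c\Big[\tfrac12e^{jt}A(t)+\tfrac12e^{-jt}A(-t)+\phi_j\mathsf v-j\Big],\qquad A(t):=\coth t+\mathsf u-\phi_j\mathsf v .
\]

By \eqref{eq:h1}, $\Psi_i^{(1)}=\tilde\psi_{i+1}+\tilde\psi_{i+2}$, where $\tilde\psi_j=\mu_1^{(1)}[\kappa_j(x,x)]-\frac12\mu[\kappa_j(x,x)^2]$. Theorem~\ref{thm:dip} therefore gives \eqref{eq:rp} with $\tilde\psi$ in place of $\psi$.

We insert $\kappa_j(x,x)$ in \eqref{eq:mus}. The terms without a positive power of $e^{jt}$ tend to zero as $\mathrm{Re}\,t\to+\infty$, so they do not contribute. What remains is
\[
\tilde\psi_j=\frac1{4c}\oint\Omega\Big[e^{jt}A\cdot\big(\coth t-\mathsf u+(1+\phi_j)\mathsf v-j-2\big)+\tfrac14e^{2jt}A^2\Big].
\]
The integrand tends to zero as $\mathrm{Re}\,t\to-\infty$. Modulo $2\pi\ii$, its poles are at $0$, $\ii\pi$ and $\pm a$. The difference operator in \eqref{eq:rp} annihilates the sequences $1$, $j$ and $(-1)^j$, so we omit their multiples. After division by $(T^2-1)/4$, the residues are
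\begin{align*}
t=0:\quad&\frac{T-2}2\,j^2-\frac{T^2}2\,j(\phi_j^2+2\phi_j)+2Tj\phi_j+\frac{T(4T^2-5)}8\,\phi_j,\\
t=\ii\pi:\quad&\frac{\phi_j}{8T^3},\\
t=\pm a\text{ (sum)}:\quad&\frac{T^2-1}{4T}\Big[j^2-\frac{7T^2+3}{4T}\,j(\phi_j^2+2\phi_j)+4j\phi_j\\
&\qquad\qquad+\frac{7T^4+8T^2+5}{4T^2}\,\phi_j-\frac{(T^2-1)^2}{4T^2}X^j\Big].
\end{align*}
Their sum, multiplied by $(T^2-1)/(16c)=(3T^2+1)/16$, is \eqref{eq:psi}. \qed

\end{document}
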